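\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Absence of spin diffusion with Cauchy random fields]{Absence of spin diffusion in the Heisenberg chain\\ with Cauchy random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $XXZ$ chain with homogeneous couplings and Cauchy distributed random fields, also known as the interacting Lloyd model, has zero spin diffusion constant at infinite temperature. This holds for every anisotropy and for arbitrarily weak disorder. More generally, for smooth field distributions with tail exponent $\alpha$, we prove that transmission times in the Frobenius norm grow at least as the power $2/\alpha$ of the distance, and that the variance of the magnetization carried across a bond grows at most as $t^{2\alpha/(\alpha+4)}$, both up to logarithms. The proofs use rare large fields as bottlenecks. We show that Fermi's golden rule gives a non-perturbative upper bound, valid at all times, for the leakage through such a bottleneck, although the interacting dynamics on either side of it is not known.
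\end{abstract}

\maketitle

\section{Introduction}

A single particle on a disordered chain does not diffuse, however weak the disorder \cite{AW}. It is not known in general what remains of this fact for interacting particles at positive density. The standard test case is the Heisenberg chain in a random field. For bounded fields, numerical studies find diffusion at weak disorder \cite{ZSV} and subdiffusion at stronger disorder \cite{BCR,Agarwal}. The subdiffusion is attributed to rare insulating regions which obstruct an otherwise conducting chain \cite{Agarwal,NRH}.

Most rigorous results require a small parameter or a restriction on the energy. Imbrie's work on many-body localization \cite{Imbrie} concerns strong disorder and assumes a bound on level spacings. De Roeck, Giacomin, Huveneers and Pro\'sniak \cite{DGHP} showed, without that assumption, that strongly disordered chains do not conduct heat normally; see also \cite{SS}. Elgart and Klein \cite{EK} treat the $XXZ$ chain in fixed energy intervals. We refer to \cite{Huveneers} for a survey.

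Nachtergaele and Reschke \cite{NR} introduced a rigorous form of the rare region argument. One finds a rare stretch of the chain across which the effective coupling is a negative power of the distance to be covered. One then passes to an interaction picture and merges the uncontrolled regions into single sites, whose internal Hamiltonians do not enter the Lieb-Robinson bound. They used this to bound transmission times in sparsely perturbed localized chains. Related bottleneck arguments appear in \cite{DHO} for classical chains, in \cite{BEGG} for weak bonds, and in \cite{GMN} for strong impurities.

The result closest to ours is due to Baldwin \cite{Baldwin}. If the probability that a field exceeds $M$ decays as $M^{-\alpha}$, he proves that operators spread with a dynamical exponent of at least $1/\alpha$. This excludes ballistic spreading for $\alpha<1$ and diffusive spreading for $\alpha<1/2$. The best known heavy-tailed distribution, the Cauchy law of Lloyd's model \cite{Lloyd}, has $\alpha=1$ and lies outside both ranges. To our knowledge it has been open whether the interacting Lloyd model is diffusive at weak disorder.

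We prove that it is not. Its Green-Kubo diffusion constant vanishes for every strength of the disorder and of the interaction (Theorem \ref{thm:GK}). In the Frobenius norm we also improve the exponent $1/\alpha$ to $2/\alpha$ (Theorem \ref{thm:trans}), and we show that spin transport is subdiffusive for all $\alpha<4/3$ (Theorem \ref{thm:tail}).

We follow the strategy of \cite{NR}. A site with a large field $h$ couples the two half-chains with strength $1/|h|$, and we treat each half-chain as a single site. A Lieb-Robinson bound then shows that crossing takes a time of at least $|h|$, whereas the golden rule predicts $h^2$. Estimates that use only the norms of the couplings cannot detect the difference, because they also apply to resonantly driven systems \cite{BEGG}. Our main tool, Proposition \ref{prop:golden}, is a deterministic inequality that bounds the exact evolution in terms of the first order of perturbation theory. The first order is then estimated by averaging over the fields.

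Several ingredients have precedents. The doubling of time intervals in Proposition \ref{prop:golden} is the mechanism of the sewing lemma \cite{Gubinelli,FPM}; we apply it with errors in the trace norm and increments in the Frobenius norm. For one particle in a weak random potential, square-root cancellations in the perturbation series are well known; see the discussion in \cite{BDH}. Our disorder average is a Wegner-type estimate \cite{Wegner} based on a common shift of many fields, a device used for multi-particle systems in \cite{Chulaevsky}.

Section \ref{sec:main} contains the definitions and the main results, and Section \ref{sec:proofs} contains the proofs. Section \ref{sec:appl} applies the results to two models. A locality estimate is proved in the appendix.

\section{Transport properties and main results}\label{sec:main}

For a finite interval $\Lambda\subset\Z$, let $S^1_x,S^2_x,S^3_x$ be spin-$1/2$ operators at $x\in\Lambda$, and let $S^\pm_x=S^1_x\pm iS^2_x$. We consider
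\begin{equation}\label{eq:H}
H=\sum_{\{x,x+1\}\subset\Lambda}\left(S^1_xS^1_{x+1}+S^2_xS^2_{x+1}+\Delta S^3_xS^3_{x+1}\right)+\sum_{x\in\Lambda}h_xS^3_x,
\end{equation}
where $\Delta\in\R$ and the $h_x$ are i.i.d.\ random variables. The dynamics is $\tau_t(A)=e^{itH}Ae^{-itH}$. We write $\A^1_X$ for the set of observables of norm at most one supported in $X\cap\Lambda$.

The infinite temperature state is the normalized trace $\tr$, and $\|A\|_p=(\tr|A|^p)^{1/p}$. Thus $\|A\|_1\le\|A\|_2\le\|A\|$, where $\|A\|$ is the operator norm. We call $\|\cdot\|_2$ the Frobenius norm.

\begin{definition}\label{def:regular}
Let $\alpha>0$. The fields are regular with tail exponent $\alpha$ if they have a strictly positive density $\rho\in C^2(\R)$ such that
\[
\int_\R\left(|\rho''|+\frac{(\rho')^2}{\rho}\right)<\infty,
\]
and there is $c>0$ such that $\Pr(|h_0|\ge M)\ge cM^{-\alpha}$ for all $M\ge1$.
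\end{definition}

We assume this throughout. The definition is invariant under rescaling of the fields, so it does not restrict the strength of the disorder. The constants $C$ and $\kappa$ may change from line to line. They depend on $\rho$, $\alpha$ and $\Delta$, but never on $\Lambda$.

\subsection{Transmission Times}

We use the transmission time of \cite{NR}, with the Frobenius norm in place of the operator norm. This is the norm measured by out-of-time-order correlators at infinite temperature \cite{Tran}.

\begin{definition}
For an integer $r\ge2$ and $\epsilon>0$, let
\[
\mathcal C_r(t)=\sup_{A\in\A^1_{(-\infty,0]},\ A'\in\A^1_{[r,\infty)}}\|[\tau_t(A),A']\|_2,
\qquad t_r(\epsilon)=\inf\{t\ge0:\mathcal C_r(t)>\epsilon\}.
\]
\end{definition}

\begin{theorem}\label{thm:trans}
For all $r\ge2$ and $T\ge2$,
\begin{equation}\label{eq:trans}
\E\sup_{0\le t\le T}\mathcal C_r(t)^2\le C\,T\,r^{-2/\alpha}(\log r)^\kappa .
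\end{equation}
In particular, for $\epsilon>0$ and $\gamma<2/\alpha$, we have $r^\gamma/t_r(\epsilon)\to0$ in probability as $r\to\infty$, uniformly in $\Lambda$.
\end{theorem}

The butterfly velocity is therefore zero whenever $\alpha<2$.

\subsection{Transferred Magnetization}

Let $N_x=\sum_{y\in\Lambda,\,y>x}S^3_y$. The spin current through the bond $\{x,x+1\}$ is $j_x=i[H,N_x]$, and its time integral is
\[
Q_x(t)=\int_0^t\tau_s(j_x)\,ds=\tau_t(N_x)-N_x .
\]

\begin{definition}
Given the fields, choose $\sigma\in\{\pm\frac12\}^\Lambda$ uniformly at random, and then choose $\sigma'$ with probability $|\langle\sigma',e^{-itH}\sigma\rangle|^2$. The magnetization transferred across $\{x,x+1\}$ is the random variable
\[
\Q_x(t)=\sum_{y\in\Lambda,\,y>x}(\sigma'_y-\sigma_y).
\]
\end{definition}

We also use $\Pr$ and $\E$ for the joint law of the fields, $\sigma$ and $\sigma'$. Given the fields, $\sigma'$ is uniformly distributed as well, and $\Q_x(t)$ has mean zero and variance $\|Q_x(t)\|_2^2$. This variance grows like $t$ for ballistic transport and like $t^{1/2}$ for diffusive transport.

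\begin{theorem}\label{thm:tail}
For all $x$, all $t\ge2$ and all $q\ge1$,
\begin{equation}\label{eq:tail}
\Pr(|\Q_x(t)|>q)\le C\,t\,q^{-1-4/\alpha}(\log tq)^\kappa .
\end{equation}
If $\alpha<4$, then
\begin{equation}\label{eq:var}
\E\|Q_x(t)\|_2^2\le C\,t^{2\alpha/(\alpha+4)}(\log t)^\kappa .
\end{equation}
\end{theorem}

The right side of \eqref{eq:var} is $o(t)$ for $\alpha<4$ and $o(t^{1/2})$ for $\alpha<4/3$. In the second case, fluctuations of the magnetization do not move on the diffusive scale. This is the case $z=2$ of the following statement.

\begin{proposition}\label{prop:frozen}
Let $\alpha<4$, $f\in C^1_c(\R)$ and $\Phi_r=r^{-1/2}\sum_{x\in\Lambda}f(x/r)S^3_x$. If $0<z<\frac12+\frac2\alpha$, then
\[
\lim_{r\to\infty}\sup_\Lambda\E\|\tau_{r^z}(\Phi_r)-\Phi_r\|_2^2=0 .
\]
\end{proposition}

\begin{proof}
Since $\tau_t(S^3_x)-S^3_x=Q_{x-1}(t)-Q_x(t)$, summation by parts and Minkowski's inequality give
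\[
\E\|\tau_t(\Phi_r)-\Phi_r\|_2^2\le r^{-1}\|f'\|_{L^1}^2\sup_x\E\|Q_x(t)\|_2^2 .
\]
Now apply \eqref{eq:var} with $t=r^z$.
\end{proof}

\subsection{The Diffusion Constant}

Let $J=\sum_xj_x$ be the total spin current. The Green-Kubo formula defines the spin diffusion constant at infinite temperature as
\begin{equation}\label{eq:D}
\mathcal D=\limsup_{t\to\infty}\,\limsup_{\Lambda\uparrow\Z}\frac{2}{t|\Lambda|}\,\E\left\|\int_0^t\tau_s(J)\,ds\right\|_2^2 .
\end{equation}

\begin{theorem}\label{thm:GK}
Suppose $\alpha<\sqrt{17}-3\approx1.12$, so that $\theta=\frac\alpha2+\frac{2\alpha}{\alpha+4}<1$. Then for all $t\ge2$,
\begin{equation}\label{eq:GK}
\frac1{|\Lambda|}\,\E\left\|\int_0^t\tau_s(J)\,ds\right\|_2^2\le C\,t^\theta(\log t)^\kappa .
\end{equation}
In particular $\mathcal D=0$.
\end{theorem}

\begin{remark}
Heuristically, a field $h$ acts as a resistor of size $h^2$. This suggests the exponent $2/\alpha$ of Theorem \ref{thm:trans}. For spin transport it suggests the dynamical exponent $1+2/\alpha$, and hence subdiffusion for all $\alpha<2$. We do not reach that range, and we prove no lower bounds on transport. Our results do not apply to bounded or Gaussian fields.
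\end{remark}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{A golden rule estimate}

In this subsection $H_0$, $W$, $R$ and $N$ are self-adjoint matrices, and $\tau^0_t(A)=e^{itH_0}Ae^{-itH_0}$. We assume that
\begin{equation}\label{eq:hyp}
\begin{gathered}
{[N,H_0]}=0,\qquad W=B+B^*\ \text{ with }\ [N,B]=B,\\
\|W\|\le\epsilon,\qquad \|R\|\le\epsilon^2,\qquad \|[R,N]\|\le\epsilon^2,
\end{gathered}
\end{equation}
for some $\epsilon\in(0,1]$. Nothing else is assumed about $H_0$. Define the interaction picture propagator and the integrated coupling by
\[
U(t)=e^{itH_0}e^{-it(H_0+W+R)},\qquad X(t)=\int_0^t\tau^0_s(W)\,ds .
\]
For $T\ge2$, the role of the golden rule rate is played by
\begin{equation}\label{eq:Gamma}
\Gamma=\epsilon^2+\sup_{0<s\le T}\frac{\|X(s)\|_2^2}{s}.
\end{equation}

\begin{proposition}\label{prop:golden}
There is an absolute constant $C$ such that, for $0\le t\le T$,
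\begin{equation}\label{eq:golden1}
\|U(t)-1\|_2^2\le C\,\Gamma t\log T .
\end{equation}
Moreover, $U(t)^*NU(t)=N+Y(t)+D(t)$, where $Y(t)$ and $D(t)$ are self-adjoint and
\begin{equation}\label{eq:golden2}
\|Y(t)\|_2^2\le\Gamma t,\qquad \|D(t)\|_1\le C\,\Gamma t(\log T)^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $Y(t)=i[X(t),N]$, and let $D(t)$ be defined by the decomposition above. By \eqref{eq:hyp}, $Y(t)=e^{-i\pi N/2}X(t)e^{i\pi N/2}$. This gives the first bound in \eqref{eq:golden2}, and in the same way $\|[W,N]\|\le\epsilon$. Let
\[
e(t)=\|U(t)-e^{-iX(t)}\|_1,\qquad d(t)=\|D(t)\|_1 .
\]

Consider first $t\le1$. We have $\frac{d}{dt}U(t)=-i\tau^0_t(W+R)U(t)$, and hence $\|U(t)-1\|\le2\epsilon t$. It follows that $\|U(t)-1+iX(t)\|\le\epsilon^2t+2\epsilon^2t^2$. Also $\|e^{-iX(t)}-1+iX(t)\|\le\epsilon^2t^2/2$, and
\[
D(t)=i\int_0^t\Big(U(s)^*\tau^0_s([W+R,N])U(s)-\tau^0_s([W,N])\Big)ds .
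\]
Therefore
\begin{equation}\label{eq:start}
e(t)\le4\epsilon^2t,\qquad d(t)\le3\epsilon^2t\qquad(t\le1).
\end{equation}

Next fix $s\le T/2$. Write $U,X,Y,D$ for the values at time $s$, and $U',X',Y',D'$ for their images under $\tau^0_s$. Then
\[
U(2s)=U'U,\qquad X(2s)=X+X',\qquad Y(2s)=Y+Y',
\]
and $\tau^0_s$ preserves all our norms. Differentiating $e^{iu(X+X')}e^{-iuX'}e^{-iuX}$ in $u\in[0,1]$, and using $\|[X,e^{-iuX'}]\|_1\le u\|[X,X']\|_1$, we find
\[
\|e^{-iX'}e^{-iX}-e^{-i(X+X')}\|_1\le\tfrac12\|[X,X']\|_1\le\|X\|_2\|X'\|_2\le\Gamma s .
\]
The second step is the Cauchy-Schwarz inequality, and it is the reason for measuring errors in the trace norm. We obtain
\[
\frac{e(2s)}{2s}\le\frac{e(s)}{s}+\frac\Gamma2 .
\]
Any $t\le T$ is reached from a time in $(0,1]$ by at most $1+\log_2T$ doublings. Together with \eqref{eq:start}, this gives $e(t)\le C\Gamma t\log T$. Any two unitaries satisfy
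\begin{equation}\label{eq:interp}
\|V_1-V_2\|_2^2\le\|V_1-V_2\|\,\|V_1-V_2\|_1\le2\|V_1-V_2\|_1 .
\end{equation}
Hence $\|U(t)-1\|_2\le\|X(t)\|_2+\sqrt{2e(t)}$, which proves \eqref{eq:golden1}.

Finally, $\tau^0_s(N)=N$ implies $U'^*NU'=N+Y'+D'$. Conjugating by $U$ gives
\[
D(2s)=D+U^*D'U+(U^*Y'U-Y').
\]
The last term has trace norm
\[
\|[Y',U-1]\|_1\le2\|Y'\|_2\|U-1\|_2\le C\Gamma s(\log T)^{1/2}.
\]
Thus $d(2s)/(2s)\le d(s)/s+C\Gamma(\log T)^{1/2}$, and the same iteration proves the second bound in \eqref{eq:golden2}.
\end{proof}

\subsection{Barriers}

We return to the Hamiltonian \eqref{eq:H}. Fix $h_*$ with $\Pr(|h_0|\le h_*)\ge1/2$. We call $b$ an \emph{$M$-barrier} if $[b-2,b+2]\subset\Lambda$, $|h_b|\ge M$, and $|h_y|\le h_*$ for $0<|y-b|\le2$.

For any $b$ with $[b-2,b+2]\subset\Lambda$ and $h_b\ne0$, let
\[
K_+=\tfrac12S^+_b(S^-_{b-1}+S^-_{b+1}),\qquad K_-=K_+^*,\qquad K=K_++K_-,
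\]
and define
\begin{equation}\label{eq:H0}
H_0=H-K+\frac{2S^3_b-S^3_{b-1}-S^3_{b+1}}{4h_b},\qquad B=\frac{S^-_{b-1}S^3_bS^+_{b+1}}{2h_b},\qquad W=B+B^* .
\end{equation}
The Hamiltonian $H_0$ contains no hopping to or from $b$. It commutes with $S^3_b$ and with $N_b$, and $[N_b,B]=B$. The next lemma is a Schrieffer-Wolff transformation \cite{SW}.

\begin{lemma}\label{lem:SW}
There is a constant $M_0\ge1$ with the following property. If $b$ is an $M_0$-barrier, then there is an anti-self-adjoint $G$, supported in $[b-2,b+2]$, such that
\[
e^GHe^{-G}=H_0+W+R .
\]
Here \eqref{eq:hyp} holds with $N=N_b$ and $\epsilon=M_0/|h_b|$, and $\|e^GN_be^{-G}-N_b\|\le\epsilon$.
\end{lemma}

\begin{proof}
Take $b=0$, write $h=h_0$, and assume $|h|\ge1$. Write $H=hS^3_0+H'+K$, so that $H'$ commutes with $S^3_0$. The operator $F=[K_+,H']$ is supported in $[-2,2]$, has norm at most $C$, and satisfies $[S^3_0,F]=F$. Set
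\[
G=G_1+G_2,\qquad G_1=h^{-1}(K_+-K_-),\qquad G_2=h^{-2}(F-F^*).
\]
Then
\[
[G_1,hS^3_0]=-K,\qquad [G_2,hS^3_0]=-h^{-1}(F+F^*)=-[G_1,H'] .
\]
Apart from $hS^3_0$, the terms of $H$ that meet $[-2,2]$ have total norm at most $C$ and are supported in $[-3,3]$. Hence
\[
[G,H]=-K+[G_1,K]+O(h^{-2}),\qquad [G,[G,H]]=-[G_1,K]+O(h^{-2}),
\]
and the third commutator is $O(h^{-2})$. Since $e^{uG}$ is unitary for real $u$, Taylor's formula gives
\[
e^GHe^{-G}=H-K+\tfrac12[G_1,K]+R=H-K+h^{-1}[K_+,K_-]+R,
\]
where $R$ is self-adjoint, supported in $[-3,3]$, and $\|R\|\le Ch^{-2}$. A direct computation shows that
\[
4[K_+,K_-]=2S^3_0-S^3_{-1}-S^3_1+2S^3_0(S^-_{-1}S^+_1+S^+_{-1}S^-_1),
\]
in agreement with \eqref{eq:H0}. The supports of $R$ and $G$ give $\|[R,N_0]\|\le Ch^{-2}$ and $\|[G,N_0]\|\le C|h|^{-1}$. It remains to choose $M_0$ large enough.
\end{proof}

Whenever $|h_b|\ge M_0$, let $\Gamma_b$ be the rate \eqref{eq:Gamma} for the operators \eqref{eq:H0}, with $\epsilon=M_0/|h_b|$. It depends on $T$, and it is defined whether or not $b$ is a barrier. We now show that it is of order $h_b^{-2}$ on average.

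\begin{lemma}\label{lem:wegner}
On the event $|h_b|\ge M_0$, we have $\E(\Gamma_b\mid h_b)\le Ch_b^{-2}(\log T)^2$.
\end{lemma}

\begin{proof}
Take $b=0$, fix $h=h_0$, and let $\E$ denote the expectation over the other fields. Let $g(s)=\tr(B^*\tau^0_s(B))$. We claim that
\begin{equation}\label{eq:decay}
|\E g(s)|\le\frac{Ch^{-2}}{1+s}\qquad(s\ge0).
\end{equation}
This is clear for $s\le1$. For $s>1$, let $g_r(s)$ be defined like $g(s)$, with $H_0$ restricted to $\Lambda\cap[-r,r]$. By Lemma \ref{lem:LR} we can choose an integer $r\le Cs$ such that $|g(s)-g_r(s)|\le Ch^{-2}e^{-s}$ for all values of the fields.

Let $\Lambda\cap[1,r]=\{1,\dots,n\}$. Adding $\mu$ to each of $h_1,\dots,h_n$ adds $\mu\sum_{y=1}^nS^3_y$ to the restricted Hamiltonian. This sum commutes with the restricted Hamiltonian, and $B$ raises it by one. So the shift multiplies $g_r(s)$ by $e^{i\mu s}$. With the fields on the left held fixed, we get
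\[
e^{i\mu s}\int g_r(s)\,p_0\,dh_1\cdots dh_n=\int g_r(s)\,p_\mu\,dh_1\cdots dh_n,\qquad p_\mu=\prod_{y=1}^n\rho(h_y-\mu).
\]
Since $\rho,\rho',\rho''\in L^1$, we may differentiate twice at $\mu=0$. With $a=\rho'/\rho$,
\[
\frac{\partial_\mu^2p_\mu|_{\mu=0}}{p_0}=\sum_y\frac{\rho''(h_y)}{\rho(h_y)}+\sum_{y\ne y'}a(h_y)a(h_{y'}).
\]
The variables $a(h_y)$ are independent, centered and square integrable. The second sum therefore has second moment $2n(n-1)(\E a(h_1)^2)^2$, and so $\|\partial^2_\mu p_\mu|_{\mu=0}\|_{L^1}\le Cn$. It follows that $s^2|\E g_r(s)|\le Cn\|B\|^2\le Csh^{-2}$, which proves \eqref{eq:decay}.

Write $g(s)=\int e^{i\omega s}\,d\nu(\omega)$, where $\nu$ is a positive measure, and define
\[
m(s)=\int\frac{s^2}{1+\omega^2s^2}\,d\nu(\omega)=s\Re\int_0^\infty e^{-u/s}g(u)\,du .
\]
The function $m$ is non-decreasing, and \eqref{eq:decay} gives $\E m(s)\le Ch^{-2}s\log(2+s)$. Moreover,
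\[
\|X(s)\|_2^2\le4\int\frac{4\sin^2(\omega s/2)}{\omega^2}\,d\nu(\omega)\le20\,m(s).
\]
For $s\le1$ we also have $\|X(s)\|_2^2\le\epsilon^2s$. Splitting $[1,T]$ into dyadic intervals, we obtain
\[
\Gamma_0\le2\epsilon^2+40\sum_{k=1}^{\lceil\log_2T\rceil}2^{-k}m(2^k).
\]
Taking the expectation completes the proof.
\end{proof}

The barrier we use is selected by looking at the fields. The next lemma shows that this selection costs little.

\begin{lemma}\label{lem:find}
There is a constant $C_1$ such that, for all $M\ge M_0$ and $\lambda\ge1$, there is an integer $L\le C_1\lambda M^\alpha$ with the following property. If $[1,L]\subset\Lambda$, then there is an event $\Omega$, depending only on the fields, with $\Pr(\Omega^c)\le e^{-\lambda}$, on which we can select an $M$-barrier $b$ such that $[b-2,b+2]\subset[1,L]$ and
\begin{equation}\label{eq:find}
\E(\Gamma_b\mathbf 1_\Omega)\le C\lambda M^{-2}(\log T)^2 .
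\end{equation}
\end{lemma}

\begin{proof}
Let $p=\Pr(|h_0|\ge M)$, $n=\lceil16\lambda/p\rceil$ and $L=5n$. Then $np\le17\lambda$ and $L\le85\lambda M^\alpha/c$. The sites $b_k=5k-2$, $1\le k\le n$, are $M$-barriers independently of each other, each with probability at least $p/16$. Let $\Omega$ be the event that one of them is, and let $b$ be the first such site. Then $\Pr(\Omega^c)\le(1-p/16)^n\le e^{-\lambda}$. By Lemma \ref{lem:wegner},
\[
\E(\Gamma_b\mathbf 1_\Omega)\le\sum_{k=1}^n\E\big(\Gamma_{b_k}\mathbf 1_{\{|h_{b_k}|\ge M\}}\big)\le Cnp\,M^{-2}(\log T)^2 .\qedhere
\]
\end{proof}

\subsection{Proofs of results about transmission time and transferred magnetization}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
We may assume that $[0,r]\subset\Lambda$, since otherwise $\mathcal C_r=0$. Because $\mathcal C_r\le2$, we may also assume that $r$ is large and that $T\le r^{2/\alpha}$. Apply Lemma \ref{lem:find} with
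\[
\lambda=1+\tfrac2\alpha\log r,\qquad C_1\lambda M^\alpha=r-1 .
\]

On $\Omega$, let $G$ be given by Lemma \ref{lem:SW}, and let $A\in\A^1_{(-\infty,0]}$ and $A'\in\A^1_{[r,\infty)}$. Both commute with $G$, so
\[
\|[\tau_t(A),A']\|_2=\|[U(t)^*\tau^0_t(A)U(t),A']\|_2 .
\]
We can write $H_0=H_-+H_+$, where $H_-$ is supported in $(-\infty,b]$, $H_+$ is supported in $[b,\infty)$, and both act on the site $b$ only through $S^3_b$. Then $H_+$ commutes with $H_-$ and with $A$. Hence $\tau^0_t(A)$ is supported in $(-\infty,b]$ and commutes with $A'$. Therefore $\mathcal C_r(t)\le4\|U(t)-1\|_2$.

By \eqref{eq:golden1} and \eqref{eq:find},
\[
\E\sup_{0\le t\le T}\mathcal C_r(t)^2\le4e^{-\lambda}+C\lambda M^{-2}\,T(\log T)^3 .
\]
This gives \eqref{eq:trans}. The last assertion follows from Markov's inequality with $T=r^{\gamma'}$, where $\max\{\gamma,0\}<\gamma'<2/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
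We first estimate the transfer at an $M_0$-barrier $b$, with the fields fixed. Take $T=t$ and $N=N_b$, and let $\chi$ be the characteristic function of $\Q_b(t)$. Then
\[
2(1-\Re\chi(u))=\|\tau_t(e^{iuN})-e^{iuN}\|_2^2 .
\]
For self-adjoint $Z,Z'$, Duhamel's formula gives $\|e^{iZ}-e^{iZ'}\|_p\le\|Z-Z'\|_p$. Conjugating by $e^G$, and using Lemma \ref{lem:SW}, Proposition \ref{prop:golden} and \eqref{eq:interp}, we get
\begin{align*}
\|\tau_t(e^{iuN})-e^{iuN}\|_2&\le2|u|\epsilon+\|e^{iu(N+Y(t)+D(t))}-e^{iuN}\|_2\\
&\le2|u|\epsilon+|u|\,\|Y(t)\|_2+\big(2|u|\,\|D(t)\|_1\big)^{1/2}.
\end{align*}
Thus $1-\Re\chi(u)\le C|u|\,\Gamma_bt(\log t)^{3/2}$ for $|u|\le2$. The standard truncation inequality for characteristic functions now gives, for $q\ge1$,
\begin{equation}\label{eq:atbarrier}
\Pr\big(|\Q_b(t)|>q\ \big|\ (h_y)_y\big)\le\frac q2\int_{-2/q}^{2/q}(1-\Re\chi(u))\,du\le\frac{C\,\Gamma_bt(\log t)^{3/2}}{q}.
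\end{equation}

To prove \eqref{eq:tail} we may take $x=0$ and assume that $q$ is large. We may also assume $0\in\Lambda$, since otherwise $\Q_0(t)=0$. We choose the barrier according to the size of $q$, by applying Lemma \ref{lem:find} with
\[
\lambda=1+\left(1+\tfrac4\alpha\right)\log q,\qquad C_1\lambda M^\alpha=\frac{q^2}{8\lambda}.
\]
Given the fields, both $\sigma$ and $\sigma'$ are uniformly distributed. By Hoeffding's inequality, the sum of either one over a set of at most $L$ sites exceeds $q/4$ in absolute value with probability at most $2e^{-q^2/(8L)}\le2e^{-\lambda}$.

If $[1,L]\not\subset\Lambda$, then $\Lambda$ has fewer than $L$ sites to the right of $0$, and this already proves \eqref{eq:tail}. Otherwise, on $\Omega$,
\[
\Q_0(t)=\Q_b(t)+\sum_{y=1}^b\sigma'_y-\sum_{y=1}^b\sigma_y .
\]
Using \eqref{eq:atbarrier} with $q/2$ in place of $q$, and then \eqref{eq:find}, we obtain
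\[
\Pr(|\Q_0(t)|>q)\le5e^{-\lambda}+\frac{C\lambda M^{-2}\,t(\log t)^{7/2}}{q}.
\]
Since $e^{-\lambda}\le q^{-1-4/\alpha}$ and $M^{-2}=C\lambda^{4/\alpha}q^{-4/\alpha}$, this is \eqref{eq:tail}.

Finally, let $\alpha<4$ and $q_0=t^{\alpha/(\alpha+4)}$. Then
\[
\E\|Q_x(t)\|_2^2=\int_0^\infty2q\,\Pr(|\Q_x(t)|>q)\,dq\le q_0^2+Ct\,q_0^{1-4/\alpha}(\log t)^\kappa,
\]
and $t\,q_0^{1-4/\alpha}=q_0^2$. This proves \eqref{eq:var}.
\end{proof}

\subsection{Proof of the result about the diffusion constant}

Since $\int_0^t\tau_s(J)\,ds=\sum_xQ_x(t)$, we need to show that $Q_x(t)$ and $Q_y(t)$ are nearly orthogonal when $x$ and $y$ are far apart. For $I\subset\Z$, let $\Pi_I$ be the normalized partial trace over $\Lambda\setminus I$. These maps are commuting orthogonal projections for the Frobenius inner product, and they preserve the trace. We write $\Pi_{x,r}=\Pi_{[x-r,x+r]}$.

\begin{lemma}\label{lem:local}
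Let $\alpha<4$ and $\beta=\frac{8-6\alpha-\alpha^2}{\alpha(\alpha+4)}$. For all $x$, $r\ge2$ and $t\ge2$,
\[
\E\|Q_x(t)-\Pi_{x,r}Q_x(t)\|_2^2\le C\,t\,r^{-1-\beta}(\log tr)^\kappa .
\]
\end{lemma}

\begin{proof}
Take $x=0$ and write $Q=Q_0(t)$. All our estimates hold for every interval $\Lambda$, so by reflection it suffices to bound
\[
\|Q-\Pi_{(-\infty,r)}Q\|_2^2=\frac12\int\|[Q,A']\|_2^2\,dA',
\]
where $dA'$ is the Haar measure on the unitaries supported in $\Lambda\cap[r,\infty)$. Fix such an $A'$. Let $N'=\sum_{y\le0}S^3_y$, $V_0=e^{-itH}$ and $V=V_0A'V_0^*$. The total magnetization is conserved, so $Q=N'-\tau_t(N')$. Since $A'$ commutes with $N'$, we have $\|[Q,A']\|_2=\|[N',V]\|_2$.

Every operator $O$ has an orthogonal decomposition $O=\sum_{k\in\Z}O_k$ with $[N',O_k]=kO_k$. The $O_k$ are the Fourier coefficients of $u\mapsto e^{iuN'}Oe^{-iuN'}$. With $\mu_O(q)=\sum_{|k|>q}\|O_k\|_2^2$, we have
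\begin{equation}\label{eq:layer}
\|[N',V]\|_2^2=\int_0^\infty2q\,\mu_V(q)\,dq .
\end{equation}
We bound $\mu_V$ in two ways. First, since $e^{iuN'}\in\A^1_{(-\infty,0]}$,
\begin{equation}\label{eq:mu1}
\mu_V(q)\le\mu_V(0)=\frac1{4\pi}\int_0^{2\pi}\|[e^{iuN'},V]\|_2^2\,du\le\tfrac12\mathcal C_r(t)^2 .
\end{equation}

Second, $\mu_{V_0}(q)$ is the probability that $|\Q_0(t)|>q$, given the fields. For an integer $q\ge1$, let
\[
\tilde V_0=\sum_k\Big[2\big(1-\tfrac{|k|}{2q}\big)_+-\big(1-\tfrac{|k|}{q}\big)_+\Big](V_0)_k .
\]
Each Fej\'er mean is an average of unitaries, so $\|\tilde V_0\|\le3$. The multiplier lies in $[0,1]$, equals one for $|k|\le q$, and vanishes for $|k|\ge2q$. Hence $\|V_0-\tilde V_0\|_2^2\le\mu_{V_0}(q)$, and $\tilde V_0A'\tilde V_0^*$ has no component with $|k|>4q$. It follows that
\begin{equation}\label{eq:mu2}
\mu_V(4q)\le\|V-\tilde V_0A'\tilde V_0^*\|_2^2\le16\,\mu_{V_0}(q).
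\end{equation}

Split the integral \eqref{eq:layer} at $q_*=4r^{2/(\alpha+4)}$. Below $q_*$ use \eqref{eq:mu1} and Theorem \ref{thm:trans}. Above $q_*$ use \eqref{eq:mu2}, the monotonicity of $\mu_V$, and \eqref{eq:tail}. This gives
\[
\E\|[Q,A']\|_2^2\le Ct\left(r^{-2/\alpha}q_*^2+q_*^{1-4/\alpha}\right)(\log tr)^\kappa,
\]
uniformly in $A'$. Both terms in parentheses are constant multiples of $r^{-1-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GK}]
The assumption on $\alpha$ is equivalent to $\beta>0$, and $\theta=1-\alpha\beta/2$. Let $r_k=2^k\lceil t^{\alpha/2}\rceil$, and write $Q_x(t)=\sum_{k\ge0}Q_{x,k}$, where
\[
Q_{x,0}=\Pi_{x,r_0}Q_x(t),\qquad Q_{x,k}=(\Pi_{x,r_k}-\Pi_{x,r_{k-1}})Q_x(t)\quad(k\ge1).
\]
Each $Q_{x,k}$ is traceless and supported in $[x-r_k,x+r_k]$. So $Q_{x,k}$ and $Q_{y,k}$ are orthogonal if $|x-y|>2r_k$, and therefore
\[
\frac1{|\Lambda|}\,\E\Big\|\sum_xQ_{x,k}\Big\|_2^2\le(4r_k+1)\sup_x\E\|Q_{x,k}\|_2^2 .
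\]
For $k=0$, the right side is at most $Ct^\theta(\log t)^\kappa$ by \eqref{eq:var}. For $k\ge1$, Lemma \ref{lem:local} bounds it by
\[
Ct\,r_k^{-\beta}(\log tr_k)^\kappa\le C\,2^{-\beta k}(k+1)^\kappa\,t^\theta(\log t)^\kappa .
\]
The square roots of these bounds are summable in $k$, so Minkowski's inequality gives \eqref{eq:GK}. Since $\theta<1$, we conclude that $\mathcal D=0$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The Interacting Lloyd Model}

Let the fields have the Cauchy density
\[
\rho(h)=\frac1\pi\,\frac{w}{h^2+w^2},\qquad w>0 .
\]
By the Jordan-Wigner transformation, \eqref{eq:H} then describes spinless fermions in Lloyd's random potential \cite{Lloyd}, with a nearest neighbor interaction of strength $\Delta$. The ratios $\rho'/\rho$ and $\rho''/\rho$ are bounded, and $\Pr(|h_0|\ge M)=\frac2\pi\arctan(w/M)$. So Definition \ref{def:regular} holds with $\alpha=1$.

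For every $w>0$ and every $\Delta\in\R$, including the isotropic point $\Delta=1$, we conclude that
\[
\E\|Q_x(t)\|_2^2\le Ct^{2/5}(\log t)^\kappa,\qquad
\frac1{|\Lambda|}\,\E\left\|\int_0^t\tau_s(J)\,ds\right\|_2^2\le Ct^{9/10}(\log t)^\kappa .
\]
In particular $\mathcal D=0$: at infinite temperature the model has no diffusive regime. Fluctuations of wavelength $r$ persist up to time $r^z$ for all $z<5/2$, and transmission times grow faster than $r^\gamma$ for all $\gamma<2$.

\subsection{A Gaussian Chain with Sparse Impurities}

In \cite{NR}, sparse perturbations are added to a localized chain. Our results allow us to add them to a chain that is expected to conduct. Let
\[
h_x=\xi_x+\delta_x\zeta_x,
\]
where $(\xi_x)$, $(\delta_x)$ and $(\zeta_x)$ are independent i.i.d.\ sequences. The $\xi_x$ are centered Gaussians of any positive variance, and the $\delta_x$ are Bernoulli variables with $\Pr(\delta_x=1)=p>0$. The $\zeta_x$ may have any law, including a discrete one, such that $\Pr(|\zeta_x|\ge M)\ge cM^{-\alpha}$ for $M\ge1$.

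The density $\rho$ is a mixture of translates of the Gaussian density $\varphi$. It is therefore positive and smooth, with $\int|\rho''|\le\int|\varphi''|$. The Cauchy-Schwarz inequality gives $\int(\rho')^2/\rho\le\int(\varphi')^2/\varphi$. Since $\xi_x$ has the same sign as $\zeta_x$ with probability $1/2$, we also have $\Pr(|h_x|\ge M)\ge\frac12pcM^{-\alpha}$.

All results of Section \ref{sec:main} thus apply, with exponents that do not depend on $p$. For $\alpha<4/3$, any positive density of such impurities makes spin transport subdiffusive.

\appendix

\section{A Locality Estimate}

The proof of Lemma \ref{lem:wegner} uses a Lieb-Robinson bound that is uniform in the fields. Bounds independent of the on-site terms are well known \cite{NSY}. We include the short proof of the form we need.

\begin{lemma}\label{lem:LR}
Let $\tau_t$ be the dynamics of a finite chain with arbitrary on-site terms and nearest neighbor terms $\Psi_{x,x+1}$ of norm at most $a$. Let $\tau^{(r)}_t$ be the dynamics of its restriction to $[-r,r]$, where $r\ge1$. If $O$ is supported in $[-1,1]$ and $t\ge0$, then
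\[
\|\tau_t(O)-\tau^{(r)}_t(O)\|\le2\|O\|\frac{(2at)^r}{r!}\le2\|O\|e^{2eat-r}.
\]
\end{lemma}

\begin{proof}
If $\tau'_t$ is the dynamics obtained by deleting a term $\Psi$ from the Hamiltonian, Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\|\tau_t(O)-\tau'_t(O)\|\le\int_0^t\|[\Psi,\tau_s(O)]\|\,ds .
\end{equation}
Let $c_x(t)=\sup\{\|[\tau_t(O),A]\|:A\in\A^1_{[x,\infty)}\}$. For $x\ge2$, take $\Psi=\Psi_{x-1,x}$. Then $\tau'_t(O)$ commutes with $\A^1_{[x,\infty)}$, and \eqref{eq:duhamel} gives $c_x(t)\le2a\int_0^tc_{x-1}(s)\,ds$. Since $c_1\le2\|O\|$, induction yields
\[
c_r(t)\le2\|O\|\frac{(2at)^{r-1}}{(r-1)!}.
\]
The same bound holds on the left. The lemma follows from \eqref{eq:duhamel} with $\Psi=\Psi_{r,r+1}+\Psi_{-r-1,-r}$, where terms not present in the chain are omitted.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agarwal}
K.~Agarwal, S.~Gopalakrishnan, M.~Knap, M.~M\"uller, and E.~Demler, \emph{Anomalous diffusion and Griffiths effects near the many-body localization transition}, Phys. Rev. Lett. \textbf{114} (2015), 160401.

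\bibitem{AW}
M.~Aizenman and S.~Warzel, \emph{Random operators: Disorder effects on quantum spectra and dynamics}, Graduate Studies in Mathematics, vol.~168, Amer. Math. Soc., 2015.

\bibitem{Baldwin}
C.~L. Baldwin, \emph{Sub-ballistic operator growth in spin chains with heavy-tailed random fields}, arXiv:2409.17242, 2024.

\bibitem{BEGG}
C.~L. Baldwin, A.~Ehrenberg, A.~Y. Guo, and A.~V. Gorshkov, \emph{Disordered Lieb-Robinson bounds in one dimension}, PRX Quantum \textbf{4} (2023), 020349.

\bibitem{BCR}
Y.~Bar~Lev, G.~Cohen, and D.~R. Reichman, \emph{Absence of diffusion in an interacting system of spinless fermions on a one-dimensional disordered lattice}, Phys. Rev. Lett. \textbf{114} (2015), 100601.

\bibitem{BDH}
A.~Black, R.~Drogin, and F.~Hern\'andez, \emph{Self-consistent equations and quantum diffusion for the Anderson model}, arXiv:2506.06468, 2025.

\bibitem{Chulaevsky}
V.~Chulaevsky, \emph{On resonances in disordered multi-particle systems}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 81--85.

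\bibitem{DGHP}
W.~De~Roeck, L.~Giacomin, F.~Huveneers, and O.~Pro\'sniak, \emph{Absence of normal heat conduction in strongly disordered interacting quantum chains}, arXiv:2408.04338, 2024.

\bibitem{DHO}
W.~De~Roeck, F.~Huveneers, and S.~Olla, \emph{Subdiffusion in one-dimensional Hamiltonian chains with sparse interactions}, J. Stat. Phys. \textbf{180} (2020), 678--698.

\bibitem{EK}
A.~Elgart and A.~Klein, \emph{Many-body localization for the random XXZ spin chain in fixed energy intervals}, arXiv:2602.01441, 2026.

\bibitem{FPM}
D.~Feyel, A.~de~La~Pradelle, and G.~Mokobodzki, \emph{A non-commutative sewing lemma}, Electron. Commun. Probab. \textbf{13} (2008), 24--34.

\bibitem{GMN}
M.~Gebert, A.~Moon, and B.~Nachtergaele, \emph{A Lieb-Robinson bound for quantum spin chains with strong on-site impurities}, Rev. Math. Phys. \textbf{34} (2022), 2250007.

\bibitem{Gubinelli}
M.~Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. \textbf{216} (2004), 86--140.

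\bibitem{Huveneers}
F.~Huveneers, \emph{Many-body localization: an introduction for mathematicians}, arXiv:2609.39462, 2026.

\bibitem{Imbrie}
J.~Z. Imbrie, \emph{On many-body localization for quantum spin chains}, J. Stat. Phys. \textbf{163} (2016), 998--1048.

\bibitem{Lloyd}
P.~Lloyd, \emph{Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states}, J. Phys. C \textbf{2} (1969), 1717--1725.

\bibitem{NR}
B.~Nachtergaele and J.~Reschke, \emph{Slow propagation in some disordered quantum spin chains}, J. Stat. Phys. \textbf{182} (2021), 12.

\bibitem{NSY}
B.~Nachtergaele, R.~Sims, and A.~Young, \emph{Quasi-locality bounds for quantum lattice systems. I. Lieb-Robinson bounds, quasi-local maps, and spectral flow automorphisms}, J. Math. Phys. \textbf{60} (2019), 061101.

\bibitem{NRH}
A.~Nahum, J.~Ruhman, and D.~A. Huse, \emph{Dynamics of entanglement and transport in one-dimensional systems with quenched randomness}, Phys. Rev. B \textbf{98} (2018), 035118.

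\bibitem{SS}
A.~Scardicchio and S.~L. Sondhi, \emph{On rare nonresonant regions and subdiffusive transport in an interacting disordered quantum chain}, arXiv:2609.13834, 2026.

\bibitem{SW}
J.~R. Schrieffer and P.~A. Wolff, \emph{Relation between the Anderson and Kondo Hamiltonians}, Phys. Rev. \textbf{149} (1966), 491--492.

\bibitem{Tran}
M.~C. Tran, C.-F. Chen, A.~Ehrenberg, A.~Y. Guo, A.~Deshpande, Y.~Hong, Z.-X. Gong, A.~V. Gorshkov, and A.~Lucas, \emph{Hierarchy of linear light cones with long-range interactions}, Phys. Rev. X \textbf{10} (2020), 031009.

\bibitem{Wegner}
F.~Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B \textbf{44} (1981), 9--15.

\bibitem{ZSV}
M.~\v{Z}nidari\v{c}, A.~Scardicchio, and V.~K. Varma, \emph{Diffusive and subdiffusive spin transport in the ergodic phase of a many-body localizable system}, Phys. Rev. Lett. \textbf{117} (2016), 040601.

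\end{thebibliography}
\end{document}
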